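# INTERACTING TRAPS: GLASS TRANSITION, ARRHENIUS LAW AND ULTRAMETRIC AGING

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long time behaviour of the nonlinear trap model of Bouchaud, Comtet and Monthus, in which each hop makes the depths of the other traps diffuse with a coefficient $D(E)$. When time is measured by the number of hops, the dynamics is a contraction. A stationary distribution is therefore unique and attracts every initial condition. For an exponential density of states and $D$ bounded below, a glass transition occurs if and only if $\int^\infty dE/D(E)$ diverges. For constant $D$, we prove that every solution in the glass phase converges to the same $t/t_w$ aging regime. If $D$ grows regularly to infinity and the transition survives, the interaction is relevant: aging is then ultrametric at every temperature below the transition. For a Gaussian density of states, any constant $D>0$ turns the super-Arrhenius growth of the relaxation time into an Arrhenius law, whose activation energy we compute.

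## I. INTRODUCTION

On cooling, the relaxation time of a glass former often grows faster than an Arrhenius law, and the system eventually ages. Models of independent particles hopping between traps reproduce both facts [1–3]. A Gaussian density of trap depths gives a relaxation time whose logarithm grows as $T^{-2}$. An exponential density gives a transition at a temperature $T_0$, below which correlations depend on the ratio $t/t_w$ of the time lag to the waiting time. This aging scenario has since been established rigorously in many settings [4].

In a liquid, however, a particle that hops changes the traps of its neighbours. Bouchaud, Comtet and Monthus [5] modelled this by a diffusion of the depths, at a rate proportional to the mean hopping rate. Monthus and Bouchaud [1] studied the resulting nonlinear equation by linearization above $T_0$ and by a scaling ansatz below $T_0$. They also allowed the diffusion coefficient $D$ to depend on the depth. They concluded that the transition persists unless $D(E)$ grows exponentially, and that the interaction is irrelevant whenever the transition persists.

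The mechanism is now known as dynamic facilitation. Variants of the model have been simulated on a lattice [6], and studied in mean field by simulations and approximate calculations [7]. The Hébraud–Lequeux equation has a similar nonlinearity, and its aging has been analysed by asymptotic expansions [8]. In a thermal version of that equation, the interaction lowers the effective barrier [9]. To our knowledge, two questions about the model of [1,5] have remained open:

- Do the solutions of the nonlinear equation actually converge to the stationary or scaling form?
- Exactly when does the interaction change the behaviour of independent traps?

We address both, without assuming a weak interaction. For $\rho(E)=e^{-E}$, $D=\kappa(1+E)^k$ and $T<T_0$, the outcome is as follows.

| $k$ | Behaviour of every solution | Comparison with [1] |
|---|---|---|
| $0$ | $t/t_w$ aging | proves the ansatz |
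| $0<k<1$ | logarithmic, ultrametric aging | new regime |
| $1$ | ultrametric aging, with exponents depending on $\kappa$ | new regime |
| $k>1$ | convergence to a stationary state | corrects the criterion |

Section II introduces the contraction property. Section III treats stationary states, including the Gaussian model at low temperature. Sections IV and V treat the two kinds of aging.

## II. THE INTERACTING MODEL

### A. Definition

We set the attempt frequency to one and write $\beta=1/T$, $r(E)=e^{-\beta E}$, $\langle h,P\rangle=\int_0^\infty hP\,dE$ and $\|P\|=\int_0^\infty|P|\,dE$. The model of [1, Sec. IV D] is

$$
\partial_tP=-rP+\omega(t)\,[\rho+L^*P],\qquad \omega=\langle r,P\rangle,\qquad L^*P=\big(D\,[\rho P'-\rho'P]\big)', \tag{1}
$$

with no current through $E=0$. The initial condition $P_0$ is any probability density, and solutions are understood in $L^1$ through Duhamel's formula.

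We assume that the probability density $\rho$ and the function $D$ are smooth and positive, and that $\int^\infty dE/(D\rho^2)=\infty$. The last condition holds for all the examples in [1].

The operator $L^*$ is the Fokker–Planck operator of a diffusion $X$, reflected at $0$, with generator

$$
Lh=\rho^{-1}(D\rho^2h')' .
$$

We use the following standard facts [10]. The process $X$ is ergodic and reversible with respect to $\rho$. Copies driven by the same noise remain ordered. Let $H_a$ be the first time at which $X\le a$, and let $\bar\rho(E)=\int_E^\infty\rho$. Then, for $E\ge a$,

$$
\mathbb E_EH_a=W(E)-W(a),\qquad W(E)=\int_0^E\frac{\bar\rho}{D\rho^2}. \tag{2}
$$

Averaging over a starting point drawn from $\rho$ gives

$$
J(a)\equiv\mathbb E_\rho H_a=\int_a^\infty\frac{\bar\rho^{\,2}}{D\rho^2}\,dE. \tag{3}
$$

For $\rho=e^{-E}$, this is $\int_a^\infty dE/D$.

### B. The number of hops as a time variable

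Let $s=\int_0^t\omega$ be the mean number of hops per particle. (A similar change of time is used for neuron models in [11].) Equation (1) becomes

$$
\partial_sP=L^*P+\rho-\lambda(s)\,rP,\qquad \lambda=\frac{dt}{ds}=\frac1{\langle r,P\rangle}. \tag{4}
$$

The term $\rho-rP/\langle r,P\rangle$ is locally Lipschitz in $L^1$ where $\langle r,P\rangle>0$, so (4) has a unique local solution. This solution has mass one. It is nonnegative, because it solves a linear equation with a nonnegative source.

The nonlinear term thus has norm at most $2$. By Duhamel's formula, $P(s)$ converges to a probability density at any finite end of its interval of existence, and can be continued. The solution is therefore global. Since $\lambda\ge1$, the map $s\mapsto t(s)$ is a bijection of $[0,\infty)$.

We shall compare $P$ with nonnegative solutions of the linear equation

$$
\partial_sQ=L^*Q+\rho-\mu(s)\,rQ, \tag{5}
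$$

where $\mu\ge0$ is a given continuous function. Reversibility and the Feynman–Kac formula give

$$
Q=Q^{\rm in}+\rho f,\qquad f(E,s)=\int_0^sdu\;\mathbb E_E\exp\Big[-\int_0^u\mu(s-v)\,r(X_v)\,dv\Big]\le s. \tag{6}
$$

Here $Q^{\rm in}\ge0$ is what survives of the initial condition. For $Q=P$ we have $\mu=\lambda\ge1$, so $\|P^{\rm in}\|\to0$ by ergodicity of $X$.

The correlation function is the probability of not hopping between $t_w$ and $t_w+t$. With $s=s(t_w)$ and $s+\Delta=s(t_w+t)$, it reads

$$
\Pi(t_w+t,t_w)=\int_0^\infty dE\,P(E,s)\;\mathbb E_E\exp\Big[-\int_0^\Delta\lambda(s+v)\,r(X_v)\,dv\Big]. \tag{7}
$$

In [1,5] it is evaluated with the depth frozen at its value at $t_w$. We keep the motion of the depth.

### C. A contraction inequality

Let $Q_1,Q_2\ge0$ solve (5), with coefficients $\mu_1,\mu_2$ and masses $M_1,M_2$. Their difference $g=Q_1-Q_2$ satisfies

$$
\partial_sg=L^*g-\mu_2rg-(\mu_1-\mu_2)rQ_1 .
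$$

Since $e^{hL^*}$ contracts $L^1$, Duhamel's formula gives, as $h\downarrow0$,

$$
\|g(s+h)\|\le\|g(s)\|-h\mu_2\langle r,|g|\rangle+h|\mu_1-\mu_2|\langle r,Q_1\rangle+o(h).
$$

The last term is controlled by the mass balance,

$$
(\mu_1-\mu_2)\langle r,Q_1\rangle=-\mu_2\langle r,g\rangle-(M_1'-M_2').
$$

Moreover $\langle r,|g|\rangle-|\langle r,g\rangle|=2\min_\pm\langle r,g^\pm\rangle$, where $g^\pm$ are the positive and negative parts of $g$. Integration yields

$$
\|g(s_2)\|+2\int_{s_1}^{s_2}\mu_2\min_\pm\langle r,g^\pm\rangle\,ds\;\le\;\|g(s_1)\|+\int_{s_1}^{s_2}|M_1'-M_2'|\,ds. \tag{8}
$$

If both masses are constant, even with different values, then $\|g\|$ and $\|g^\pm\|$ are nonincreasing. This is an instance of the link between order preservation and $L^1$ contraction [12].

The coefficient $\mu_1$ is absent from (8). We can thus compare $P$ with a known solution of (5) without any information on the hopping rate of $P$.

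## III. STATIONARY DISTRIBUTIONS

### A. Criterion for existence

For a constant $\mu>0$, define $P_\mu=\int_0^\infty e^{u(L^*-\mu r)}\rho\,du$. Since $r\le1$, we have $P_\mu\ge\rho/\mu$. The mass of $P_\mu$ is

$$
m(\mu)=\int_0^\infty du\;\mathbb E_\rho\,e^{-\mu\int_0^ur(X_v)dv}=\sup_h\frac{\langle h,\rho\rangle^2}{\int D\rho^2h'^2+\mu\int r\rho h^2}. \tag{9}
$$

The second expression is the variational formula for the inverse of the positive self-adjoint operator $\mu r-L$ on $L^2(\rho)$. It shows that $m(\mu)$ is finite for all $\mu$ or for none.

Suppose that $m$ is finite. By the first expression, it decreases continuously and strictly from $\infty$ to $0$, so $m(\lambda_{\rm eq})=1$ for exactly one $\lambda_{\rm eq}$. Each $P_\mu$ is a stationary solution of (5), and hence $\mu\langle r,P_\mu\rangle=1$. Thus $P_{\rm eq}=P_{\lambda_{\rm eq}}$ is a stationary solution of (1), with $\omega_{\rm eq}=1/\lambda_{\rm eq}$.

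Conversely, by Duhamel's formula, a stationary solution of (1) dominates $P_\mu$ for $\mu=1/\omega$. This forces $m<\infty$.

Two conditions ensure that $m$ is finite.

- If $\int\rho\,e^{\beta E}<\infty$, apply the Cauchy–Schwarz inequality to the numerator of (9).
- If $J(0)<\infty$, write $\langle h,\rho\rangle=h(0)+\int\bar\rho h'$. The square of the last term is at most $J(0)\int D\rho^2h'^2$. Also $h(0)^2\le C_a\int_0^a(D\rho^2h'^2+\rho h^2)$ for any $a>0$. Hence (9) is finite, even if $\mu r$ is replaced by the indicator of $[0,a]$.

Now take $\rho=e^{-E}$, so that $T_0=1$. Assume $\beta\ge1$ and $D\ge d>0$, and set

$$
G(E)=\int_0^E\frac{dE'}{D(E')}.
$$

The trial function $h(E)=W(\min(E,R))$ satisfies $\langle h,\rho\rangle=\int D\rho^2h'^2=G(R)$. Furthermore, $e^{-E}h$ is the convolution of $e^{-E}$ with $\mathbf 1_{[0,R]}/D$. Young's inequality gives

$$
\int r\rho h^2\le\int(e^{-E}h)^2\le\int_0^RD^{-2}\le G(R)/d .
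$$

Thus $m(1)\ge G(R)/(1+1/d)$ for every $R$, and $m$ is infinite if $G$ is unbounded.

### B. Relaxation from an arbitrary initial condition

Assume $m<\infty$. We first show that no mass escapes to infinity. Applying (8) to $P$ and $P_\mu$ gives

$$
\|(P(s)-P_\mu)^+\|\le\|(P_0-\rho/\mu)^+\| .
$$

The right-hand side vanishes as $\mu\to0$, and each $P_\mu$ is integrable. So for every $\epsilon>0$ there is a depth $a$ above which $P_{\rm eq}$ and all the $P(s)$ have mass at most $\epsilon$.

For $g=P-P_{\rm eq}$, it follows that $\langle r,g^\pm\rangle\ge r(a)(\|g\|/2-\epsilon)$. The integral on the left of (8) is bounded, so $\lim\|g\|\le2\epsilon$. We have proved the following.

**Result 1.** *Equation (1) has a stationary distribution if and only if (9) is finite. It is then unique, and every solution converges to it in $L^1$. For $\rho=e^{-E}$ and $\inf D>0$, it exists if and only if $T>T_0$ or $\int^\infty dE/D<\infty$.*

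For example, $D=(1+E)^2$ removes the transition, although the criterion of [1] predicts that it survives.

### C. Low temperature limit and the Gaussian density of states

Suppose that $P_{\rm eq}$ exists at every temperature. Put $\mu=e^{\beta a_\beta}$ in (9), where $a_\beta\to a>0$ as $\beta\to\infty$.

Before $H_a$, the path stays strictly above $a$. Just after $H_a$, it spends a positive time strictly below $a$. Therefore, almost surely and for $u\ne H_a$,

$$
\exp\Big[-\int_0^ue^{\beta(a_\beta-X_v)}dv\Big]\longrightarrow\mathbf 1_{u<H_a}. \tag{10}
$$

This gives $m(\mu)\to J(a)$. If $J=\infty$, use Fatou's lemma. If $J<\infty$, use dominated convergence: eventually $\mu r\ge\mathbf 1_{[0,a/2]}$, and the corresponding integral is finite by Sec. III A.

Since $m$ decreases, $\lambda_{\rm eq}$ is eventually below $e^{\beta a}$ if $J(a)<1$, and above it if $J(a)>1$. Also, the stationary correlation function $C_{\rm eq}$ at the lag $\Delta/\omega_{\rm eq}$ is the first integral in (9), restricted to $u>\Delta$, with $\mu=\lambda_{\rm eq}$. Applying (10) once more, we obtain:

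**Result 2.** *As $T\to0$,*

$$
T\ln\frac1{\omega_{\rm eq}}\to E_A\equiv\inf\{a\ge0:J(a)\le1\}\in[0,\infty]. \tag{11}
$$

*The mean time between hops is thus super-Arrhenius if and only if $J(0)=\infty$. If $1<J(0)<\infty$, the correlation function converges to a master curve:*

$$
C_{\rm eq}(\Delta/\omega_{\rm eq})\to\mathbb E_\rho\,(H_{E_A}-\Delta)^+ . \tag{12}
$$

The curve (12) decreases continuously from $1$ to $0$. The time needed to reach any fixed value of the correlation therefore has the activation energy $E_A$.

For $\rho\propto e^{-(E/E_c)^2}$, independent traps have $\ln(1/\omega_{\rm eq})\sim(E_c/2T)^2$. But $\bar\rho/\rho\sim E_c^2/2E$, so $J$ is finite for every constant $D>0$. The relaxation is then ultimately Arrhenius, with

$$
E_A\sim\frac{E_c^4}{4D}\qquad(D\to0).
$$

More generally, for $\rho\propto\exp(-E^{1+\nu})$ with $\nu>0$ and constant $D$, the super-Arrhenius growth of $1/\omega_{\rm eq}$ survives exactly when $\nu\le1/2$.

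## IV. AGING FOR A CONSTANT DIFFUSION COEFFICIENT

From now on $\rho=e^{-E}$ and $x\equiv T/T_0=1/\beta<1$. In this section $D$ is constant.

### A. The scaling solution

In the variable $y=e^E$, the generator is $D(y\partial_y^2-\partial_y)$. Let $Z$ be the diffusion on $(0,\infty)$ with this generator,

$$
dZ=-D\,dv+\sqrt{2DZ}\,dB,
$$

stopped at the time $\zeta$ when it reaches $0$. Up to the unit of time, $Z$ is a squared Bessel process of dimension $-2$. Its law is invariant when space and time are multiplied by the same factor.

Starting from $z$, the time $\zeta$ has the law of $z/(D\Gamma_2)$, where $\Gamma_2$ has density $we^{-w}$ [13]. We also have

$$
\int_0^\zeta Z_v^{-\beta}dv=\infty\quad\text{almost surely}. \tag{13}
$$

Indeed, in the clock $\int dv/Z_v$ the process $\ln Z$ is a Brownian motion with drift, which cannot reach $-\infty$ in finite time.

For $A>0$, define

$$
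F(z)=\int_0^1du\;\mathbb E_z\Big[\exp\Big(-\beta A\int_0^u(1-v)^{\beta-1}Z_v^{-\beta}dv\Big);\ \zeta>u\Big], \tag{14}
$$

$$
S_{a,b}(z)=\mathbb E_z\Big[\exp\Big(-\beta A\int_0^{b-a}(a+v)^{\beta-1}Z_v^{-\beta}dv\Big);\ \zeta>b-a\Big].
$$

**Result 3.** *There is a unique $A=A(x,D)$ such that $\int_0^\infty z^{-2}F(z)\,dz=1$. For this $A$ and every initial condition,*

$$
\|P(\cdot,s)-se^{-E}F(e^E/s)\|\to0,\qquad t(s)\sim As^\beta, \tag{15}
$$

*and, for every $\theta>0$,*

$$
\Pi(t_w+\theta t_w,t_w)\to\mathcal C(\theta)=\int_0^\infty z^{-2}F(z)\,S_{1,(1+\theta)^x}(z)\,dz. \tag{16}
$$

*With $b_\infty=\int_0^\infty z^{-2}S_{0,1}(z)\,dz\in(0,\infty)$,*

$$
1-\mathcal C(\theta)\sim x^2A^{-x}\frac{\Gamma(x)}{1-x}\,\theta^{1-x}\quad(\theta\to0),\qquad \mathcal C(\theta)\sim b_\infty\,\theta^{-x}\quad(\theta\to\infty). \tag{17}
$$

Equation (15) is the scaling form $P\simeq\beta u\phi(u)$ postulated in [1], with $u=e^{\beta E}/t$, $z=(Au)^x$ and $\phi(u)=F(z)/(\beta uz)$. The exponents in (17) are those predicted there, although the depth is no longer frozen.

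### B. Convergence of the distribution

Let $Q=\rho f$ solve (5) with $Q(0)=0$ and $\mu(s)=\beta As^{\beta-1}$. Rescaling (6) gives

$$
f(E,s)=s\,F_{1/s}(e^E/s).
$$

Here $F_\epsilon$ is defined by (14), with $Z$ replaced by the same diffusion reflected at $\epsilon$, which never reaches $0$.

Lowering the barrier lowers the path, so $F_\epsilon(z)$ decreases as $\epsilon\downarrow0$. The reflected path agrees with $Z$ until it hits $\epsilon$. Together with (13), this shows that $F_\epsilon\to F$. Appendix A gives the bound, uniform in $\epsilon$,

$$
F_\epsilon(z)\le\min(1,Cz^\beta)\qquad(z\ge\epsilon). \tag{18}
$$

*Choice of $A$.* By (18), $\int z^{-2}F$ is finite. By dominated convergence, it is continuous and strictly decreasing in $A$, and vanishes as $A\to\infty$. As $A\to0$, $F(z)$ increases to $\mathbb E_z\min(\zeta,1)$. This behaves as $z/D$ for small $z$, so the integral diverges. Exactly one $A$ therefore gives the value $1$, and we fix it.

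*Mass of $Q$.* By (18), $Q$ converges in $L^1$ to the profile in (15). In particular its mass $M(s)=\int_{1/s}^\infty z^{-2}F_{1/s}\,dz$ tends to $1$. For $s_1<s_2$, monotonicity in $\epsilon$ gives

$$
M(s_2)-M(s_1)\le C\int_{1/s_2}^{1/s_1}z^{\beta-2}dz .
$$

The positive part of $M'$ is thus integrable at infinity. Since $M$ converges, $\int^\infty|M'|\,ds<\infty$.

*Comparison with $P$.* Apply (8) to $g=P-Q$. It shows that $\|g\|$ has a limit $n$, and that

$$
\int^\infty s^{\beta-1}\min_\pm\langle r,g^\pm\rangle\,ds<\infty. \tag{19}
$$

Since $M\to1$, both $\|g^\pm\|$ tend to $n/2$. By (6), $P$ and $Q$ each have mass at most $1/K+o(1)$ in the region $e^E>Ks$. Hence

$$
\langle r,g^\pm\rangle\ge(Ks)^{-\beta}\big(n/2-1/K-o(1)\big).
$$

If $n>0$, this contradicts (19) for large $K$. The first part of (15) follows.

*Physical time.* Take a smooth $\psi\ge0$, not identically zero, with compact support in $(0,\infty)$. Put $z=e^E/s$ and $N(s)=\langle\psi(z),g(s)\rangle$, which tends to $0$.

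The function $s(\partial_s+L)\psi(z)$ is bounded. Subtracting (5) from (4) therefore gives

$$
sN'=o(1)-s^{1-\beta}\big[\lambda\,\langle z^{-\beta}\psi,P\rangle-\mu\,\langle z^{-\beta}\psi,Q\rangle\big].
$$

Both averages tend to the same positive constant. Multiply by $s^{\beta-1}$ and integrate. Integration by parts gives $\int^s v^\beta N'(v)\,dv=o(s^\beta)$, so $t(s)=\int_0^s\lambda\sim As^\beta$.

### C. Correlation function

Let $\sigma=(1+\theta)^x$. In (7), divide both the hop time and $e^E$ by $s=s(t_w)$. By (15):

- the starting point has a density converging in $L^1$ to $z^{-2}F(z)$;
- the length of the time interval tends to $\sigma-1$;
- the measure $s^{1-\beta}\lambda(s+sv)\,dv$ converges weakly on bounded intervals to $\beta A(1+v)^{\beta-1}dv$.

The rescaled path is $Z$ reflected at $1/s$. On any compact subinterval of $[0,\zeta)$, it equals $Z$ for large $s$.

If $\zeta>\sigma-1$, the exponent in (7) thus converges to the one in $S_{1,\sigma}$. If $\zeta<\sigma-1$, it diverges by (13). Bounded convergence proves (16). The asymptotic forms (17) are derived in Appendix A.

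## V. AGING FOR A GROWING DIFFUSION COEFFICIENT

### A. The ultrametric regime

We keep $\rho=e^{-E}$ and $\beta>1$. We now assume that $D$ is nondecreasing and that, as $E\to\infty$,

$$
D\to\infty,\qquad D'/D\to0,\qquad G\to\infty. \tag{20}
$$

By Result 1, the last condition says that the transition survives.

For fixed $\eta\ge0$ and large $s$, define $a_\eta=a_\eta(s)$ by

$$
G(\ln s)-G(a_\eta)=\eta,
$$

and set $E_*=a_1$. Each $a_\eta$ tends to infinity with $s$. For $\eta>\eta'$,

$$
a_{\eta'}-a_\eta\ge(\eta-\eta')D(a_\eta)\to\infty. \tag{21}
$$

We write $[y]_0^1=\min(1,\max(0,y))$.

**Result 4.** *Under (20), for every initial condition and as $s=s(t_w)\to\infty$,*

$$
\Big\|P(\cdot,s)-\frac{\mathbf 1_{[E_*,\,\ln s]}}{D}\Big\|\to0. \tag{22}
$$

*Uniformly in the lag $t=t(s+\Delta)-t(s)\ge0$,*

$$
\Pi(t_w+t,t_w)=\big[G(\ln s)-G(\ln(1+\Delta))\big]_0^1+o(1). \tag{23}
$$

*Uniformly for $e^{E_*}\le\Delta\le s$,*

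$$
G\Big(\frac{\ln(t/\Delta)}{\beta-1}\Big)=G(E_*)+o(1). \tag{24}
$$

*Finally, uniformly in $t_3\ge t_2\ge t_1$ as $t_1\to\infty$,*

$$
\Pi(t_3,t_1)=\min\big(\Pi(t_3,t_2),\,\Pi(t_2,t_1)\big)+o(1). \tag{25}
$$

Equation (25) is dynamical ultrametricity in the sense of Cugliandolo and Kurchan [14]. Bertin and Bouchaud [15] found this property for independent traps at exactly $T=T_0$, where it arises from a flat distribution of depths. They also argued for it in multilevel models that contain a critical level. Here the interaction itself creates the broad distribution (22), at every $T<T_0$.

### B. Distribution of depths

We first bound $P$ from above. Conservation of mass then bounds the elapsed physical time, and this in turn bounds $P$ from below.

*Upper bound on $P$.* Consider (6) for $Q=P$. Since $r$ decreases and copies of $X$ remain ordered, $f$ is nondecreasing in $E$. Therefore $f(0,s)\le\langle f,\rho\rangle\le1$ at all times. Stopping the path at $H_0$ gives

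$$
f(E,s)\le1+W(E),\qquad W(E)=\int_0^E\frac{e^{E'}}{D(E')}\,dE'\sim\frac{e^E}{D(E)}. \tag{26}
$$

The asymptotic form uses $D'/D\to0$.

Combine (26) with $f\le s$. At all hop times in $[s/2,2s]$, the mass above $\ln s$ is at most $2K/D(\ln s)+2e^{-K}+o(1)$, for any fixed $K$. It therefore tends to $0$. The mass above $a_\eta(s)$ is then at most $\eta+o(1)$.

Fix $0<\delta<1/2$ and put $a=a_{1-\delta}$. For large $s$, the mass in $[0,a]$ is at least $\delta/2$ throughout $[s/2,2s]$.

*Upper bound on the elapsed time.* Choose $1<\gamma<\min(2,\beta)$ and let $h(E)=e^{\gamma E}+\gamma e^{-E}$, so that $h'(0)=0$. Since

$$
Lh=e^{-E}\,[Dh''+(D'-2D)h'],
$$

both $Lh$ and $Le^{\gamma E}$ are negative at large $E$. In particular, $Lh$ is bounded above.

Set $\psi=\min(e^{(1-\gamma)a}h,\,e^a)$. With constants independent of $a$,

$$
\mathbb E_E\psi(X_u)\le\psi(E)+Cu,\qquad\langle\psi,\rho\rangle\le C,\qquad r\psi\ge e^{(1-\beta)a}\ \text{ on }[0,a].
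$$

The first inequality follows from Itô's formula and the concavity of the minimum.

By (4), the upper right derivative of $\langle\psi,P\rangle$ is at most $2C-\lambda e^{(1-\beta)a}\delta/2$. Since $0\le\psi\le e^a$, integration gives

$$
t(s_2)-t(s_1)\le C_\delta\,e^{(\beta-1)a}\,(s_2-s_1+e^a)\qquad(s/2\le s_1\le s_2\le2s). \tag{27}
$$

Now fix $K$ and let $E\in[a_{1-2\delta},\ln s]$. Consider a path that stays above $E-K$ during a subinterval of $[s/2,2s]$ of length at most $e^E$. By (27) and (21), along this path

$$
\int\lambda\,r(X)\le2C_\delta\,e^{\beta K}e^{-(\beta-1)(E-a)}=o(1), \tag{28}
$$

uniformly in $E$.

*Lower bound on $P$.* For the same $E$, put $H=H_{E-K}$ and $u_0=e^E/2\le s/2$. Equations (6) and (28) give

$$
f(E,s)\ge(1-o(1))\;\mathbb E_E\min(H,u_0).
$$

By (2) and (26), $\mathbb E_EH=(1-e^{-K}+o(1))\,e^E/D(E)$. In particular $\mathbb P_E(H>u_0)\to0$.

The truncation at $u_0$ is negligible. To see this, use the Markov property, then Hölder's inequality and the fact that $e^{\gamma X}$ is a supermartingale up to $H$:

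$$
\mathbb E_E(H-u_0)^+\le\frac{2\,\mathbb E_E[e^{X_{u_0}};H>u_0]}{D(E-K)}\le\frac{2e^E}{D(E-K)}\,\mathbb P_E(H>u_0)^{1-1/\gamma}=o\Big(\frac{e^E}{D(E)}\Big).
$$

As $K$ is arbitrary, $P\ge(1-o(1))/D$ uniformly on $[a_{1-2\delta},\ln s]$. The two probability densities in (22) thus have a common part of mass at least $1-2\delta-o(1)$. Letting $\delta\to0$ proves (22).

### C. Correlation function

Both $\Pi$ and the bracket in (23) are nonincreasing in $\Delta$, with values in $[0,1]$. It is therefore enough to show that $\Pi\to\eta$ when $\Delta=e^{a_\eta}$, for each fixed $0<\eta<1$.

A particle starting from $E\le a_\eta$ fails to reach $0$ within the hop time $\Delta/2$ with probability at most $2W(a_\eta)/\Delta\to0$. Once it is at $0$, it avoids hopping for a further time $\Delta/2$ with probability at most $\mathbb E_0\exp[-\int_0^{\Delta/2}r(X_v)dv]$, because $\lambda\ge1$. This also tends to $0$. By (22), $\Pi\le\eta+o(1)$.

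For the converse, choose $\delta$ with $\delta<\eta<1-2\delta$, and let $E\in[a_{\eta-\delta},\ln s]$. Apply Itô's formula to a smooth step equal to $1$ below $E-1$ and to $0$ above $E$. This gives

$$
\mathbb P_E(H_{E-1}\le\Delta)\le C\Delta\,D(E)e^{-E}\le C\,D(a_\eta)\,e^{-\delta D(a_\eta)/2}\to0 .
$$

The second inequality uses (21) and $D'/D\le1/2$ at large depths. By (28), such a particle does not hop, with probability tending to one. Hence $\Pi\ge\eta-\delta-o(1)$, which proves (23).

To obtain (25), put $s_i=s(t_i)$, $\Delta_1=s_2-s_1$ and $\Delta_2=s_3-s_2$. If $\Delta_1\ge s_1$, both sides tend to $0$. Otherwise $G(\ln s_2)=G(\ln s_1)+o(1)$, and

$$
\ln(1+\Delta_1+\Delta_2)=\max_i\ln(1+\Delta_i)+O(1).
$$

The bracket in (23) is Lipschitz in $\ln(1+\Delta)$, with constant $1/D(E_*)\to0$. This proves (25).

### D. Return to physical time

Let $e^{E_*}\le\Delta\le s$. With $a=a_{1-\delta}$, inequality (27) gives

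$$
\frac{\ln(t/\Delta)}{\beta-1}\le a+\frac{a-E_*}{\beta-1}+O(1).
$$

Since $G$ is concave, its value at the right-hand side is at most $G(E_*)+\delta\beta/(\beta-1)+o(1)$.

For the lower bound, let $\bar P$ be the average of $P$ over the hop interval $[s,s+\Delta]$. By (22), its mass below $E_*(s)$ is $o(1)$.

Cover $[a_{1+2\delta},a_{1+\delta}]$ by consecutive unit intervals $[c,c+1]$, starting at its left end. The sum of $1/D(c)$ over these intervals is at least $\delta$. One of them therefore has $\bar P$-mass $o(1)/D(c)$.

For this interval, take $\psi(E)=e^c\chi(E-c)$, where $0\le\chi\le1$ is a fixed smooth bump supported in $(0,1)$. Then:

- $\langle\psi,\rho\rangle=c_0>0$ is independent of $c$;
- $|L\psi|\le CD(c)$, so $\langle L\psi,\bar P\rangle=o(1)$;
- $\psi\le e^c=o(\Delta)$, by (21).

Integrating (4) against $\psi$ yields

$$
(c_0+o(1))\,\Delta=\int_s^{s+\Delta}\lambda\,\langle r\psi,P\rangle\le e^{(1-\beta)c}\,t .
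$$

Thus $\ln(t/\Delta)/(\beta-1)\ge a_{1+2\delta}-O(1)$. Letting $\delta\to0$ proves (24), and completes the proof of Result 4.

### E. Case of a power law

Take $D=\kappa(1+E)^k$. Equation (24) with $\Delta=s$, summed over dyadic intervals, gives $t_w$ in terms of $s$. With $\Delta=e^{a_\eta}$, it gives the lag $t_\eta$ at which the correlation tends to $\eta$.

- For $0<k<1$, put $\ell=D(\ln s)$. Then $a_\eta=\ln s-(\eta+o(1))\ell$. It follows that $\ln t_w=\beta\ln s-(\beta-1+o(1))\ell$ and $\ln(t_w/t_\eta)=(\eta+o(1))\ell$. The decay is logarithmic:

$$
\Pi(t_w+t,t_w)=\left[\frac{\ln(t_w/t)}{\kappa\,(x\ln t_w)^k}\right]_0^1+o(1). \tag{29}
$$

- For $k=1$, we have $a_\eta\sim e^{-\kappa\eta}\ln s$. Hence $\ln t_\eta\sim[e^{-\kappa\eta}+(\beta-1)e^{-\kappa}]\ln s$, and $\ln t_w$ is given by the same expression at $\eta=0$. The number of hops grows with a continuously varying exponent:

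$$
s(t)=t^{x_\kappa+o(1)},\qquad x_\kappa=\frac{x}{x+(1-x)e^{-\kappa}}. \tag{30}
$$

In this second case,

$$
\Pi(t_w+t_w^\alpha,t_w)\to-\frac1\kappa\ln\Big(1-\frac{1-\alpha}{x_\kappa}\Big)\qquad\text{for }\ 1-x_\kappa(1-e^{-\kappa})\le\alpha\le1 . \tag{31}
$$

The limit is $1$ for smaller $\alpha$ and $0$ for larger $\alpha$.

In both cases the transition remains at $T_0$, but $\Pi(t_w+\theta t_w,t_w)\to0$ for every $\theta>0$. The interaction thus destroys the $t/t_w$ scaling of independent traps.

## VI. CONCLUSION

We have analysed the interacting trap model without linearization or a scaling hypothesis. The integral $J$ of Eq. (3) decides whether the exponential model has a glass transition. For densities that decay faster than exponentially, it decides whether the mean time between hops is super-Arrhenius.

For constant $D$, the aging scenario proposed by Monthus and Bouchaud holds from every initial condition. For a diffusion coefficient satisfying (20), however slowly it grows, this scenario is replaced by ultrametric aging.

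We have not obtained rates of convergence, nor treated aging exactly at $T_0$ or for bounded nonconstant $D$. Result 2 concerns fixed values of the correlation, and does not describe its far tail. It also relies on the energy diffusion being reversible with respect to $\rho$, as in [1,5]. In the variant of [7], the diffusion preserves the Boltzmann distribution, so the stationary hopping rate is unchanged by construction.

## APPENDIX A: ESTIMATES ON THE SCALING FUNCTIONS

**The bound (18).** Put $y=e^E$, $z=y/s$ and $h(y)=y^\beta+\beta/y$. Then $h'(1)=0$. For $y\ge1$ we have $y^\beta\le h\le(1+\beta)y^\beta$, and

$$
Lh=D\beta\,[(\beta-2)y^{\beta-1}+3y^{-2}]\le D\beta(\beta+1)\,y^{\beta-1}.
$$

With $\mu=\beta As^{\beta-1}$, the function $\bar f=C_0s^{1-\beta}h$ therefore satisfies

$$
(\partial_s-L+\mu r)\bar f\ge C_0\big[\beta A-(\beta^2-1)z^\beta-D\beta(\beta+1)z^{\beta-1}\big].
$$

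Choose $z_0$ so that the bracket is at least $\beta A/2$ for $z\le z_0$. Then take $C_0\ge\max(2/(\beta A),\,z_0^{-\beta})$.

For $z\ge z_0$, we have $\bar f\ge s\ge f$. For $z\le z_0$, $\bar f$ is a supersolution of the equation $(\partial_s-L+\mu r)f=1$, with the same Neumann condition at $y=1$. The maximum principle gives $f\le\bar f$, which proves (18).

**Limits of $F$.** By scale invariance, $Z/z\to1$ uniformly, in probability, over time intervals of length $o(z)$. In particular $F(z)\to1$ as $z\to\infty$.

For $z\to0$, split (14) at $u_0=Kz^\beta=o(z)$. The part $u\le u_0$ equals

$$
z^\beta\Big[\frac{1-e^{-\beta AK}}{\beta A}+o(1)\Big].
$$

Let $I$ be the exponent in (14) at $u_0$. By the Markov property and scaling, the remaining part is

$$
\mathbb E_z\Big[e^{-I}(1-u_0)\,F\Big(\frac{Z_{u_0}}{1-u_0}\Big);\ \zeta>u_0\Big].
$$

All moments of $Z_{u_0}/z$ stay bounded, so (18) bounds this by $Cz^\beta(e^{-\beta AK}+o(1))$. Letting $K\to\infty$ gives

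$$
F(z)\sim\frac{z^\beta}{\beta A}\qquad(z\to0). \tag{A1}
$$

**Large $\theta$.** With $\sigma=(1+\theta)^x$, scale invariance gives

$$
\sigma\,\mathcal C(\theta)=\int_0^\infty w^{-2}F(\sigma w)\,S_{1/\sigma,1}(w)\,dw .
$$

For $\sigma\ge2$, we have $S_{1/\sigma,1}(w)\le\mathbb P_w(\zeta>1/2)\le\min(1,2w^2/D^2)$. By dominated convergence, the integral tends to $b_\infty$, which is finite and positive.

**Small $\theta$.** By Doob's inequality, a path starting from $z$ reaches $z/2$ within the time $\sigma-1\le\theta$ with probability at most $\min(1,C\theta/z)$.

Choose $p$ with $1-x<p<\min(1,\beta-1)$. By (18), these paths contribute $O(\theta^p)=o(\theta^{1-x})$ to $1-\mathcal C(\theta)$.

For the other paths, put $z=(A\theta)^xw$. Their hopping probability is at most $\min(1,2^\beta w^{-\beta})$. At fixed $w$ it tends to $1-e^{-w^{-\beta}}$, because $\sigma-1=o(z)$. Using (18), (A1) and dominated convergence,

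$$
1-\mathcal C(\theta)\sim\frac{(A\theta)^{1-x}}{\beta A}\int_0^\infty w^{\beta-2}\big(1-e^{-w^{-\beta}}\big)\,dw=x^2A^{-x}\frac{\Gamma(x)}{1-x}\,\theta^{1-x}.
$$

This completes the proof of (17).
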